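\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\title{Convex Order, Extremal Profiles, and Sharp Variance Stability\\in the Double Dixie Cup Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tlt}{\vartriangleleft}

\begin{document}
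\maketitle

\begin{abstract}
Let $T$ be the number of draws needed to obtain $m$ copies of each of $N$ coupon types, drawn with probabilities $p=(p_1,\ldots,p_N)$. Long proved that $\Var_p(T)$ is minimized at the uniform vector $u$, and asked for a quantitative version. We find the optimal one, for all $m\ge1$ and $N\ge2$. At a given Euclidean, Hellinger, Kullback--Leibler or R\'enyi distance from $u$, the variance is smallest when one coupon is heavy and the others are equally likely. If it is bounded at that distance, it is largest when one coupon is light and the others are equally likely. We deduce that
\[
 \Var_p(T)\ge \Var_u(T)\prod_{i=1}^N(Np_i)^{-2/(N-1)},
\]
with an exponent that is best possible for every $m$ and $N$.

These comparisons hold in the convex order for $T/\E T$, and hence for every convex measure of deviation from the mean. We also extend monotonicity along rays to a partial order on the simplex, decide which transfers between two coupons always increase the variance, and show that $u$ minimizes $T$ in the likelihood-ratio order.
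\end{abstract}

\section{Introduction}

Coupons of $N$ types are drawn independently, type $i$ with probability $p_i>0$, and $T=T_m(N)$ is the first time at which every type has appeared at least $m$ times. The study of $T$ for the uniform vector $u=(1/N,\ldots,1/N)$ goes back to Newman and Shepp~\cite{NS}. Doumas and Papanicolaou~\cite{DP} treated unequal probabilities and conjectured that $u$ minimizes $\Var_p(T)$. Yu~\cite{Yu} settled the case $m=1$. Long~\cite[Theorem~7.8]{Long} settled every $m$, by showing that the variance increases strictly on each ray leaving $u$. That paper closes by asking for estimates of $\Var_p(T)-\Var_u(T)$ in terms of $\sum_i(p_i-1/N)^2$ or $\KL(p\Vert u)$. As far as we know, it is the strongest result on this variance so far. The later radial theorems of Doumas and Spektor~\cite{DS} and of Long~\cite{LongSib} concern another statistic, the deficit of the collector's siblings.

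Several ingredients below have earlier sources. We take from~\cite{Long} the idea of comparing the derivative of the law with the size-biased law; a derivative criterion of this kind appears in Saunders and Moran~\cite{SM}. Our Lemma~\ref{lem:last} is a discrete counterpart of Long's reverse-hazard lemma. Stochastic minimality of $T$ at $u$ is well known; see~\cite{ABSS} for $m=1$. For maxima of independent exponential variables, which is the Poissonized problem with $m=1$, heterogeneous and homogeneous rates were compared by Khaledi and Kochar~\cite{KK}, using the geometric mean of the rates, and by Kochar and Xu~\cite{KX07,KX09} in the likelihood-ratio and convex transform orders. Zhao and Balakrishnan~\cite{ZB} obtained the likelihood-ratio order for Gamma shapes at most one. These results concern continuous time, and we do not use them. Moving three variables with fixed sum and product is the device of C\^{\i}rtoaje's equal variable method~\cite{Cirtoaje}. That method applies to sums of one-variable functions, and the variance is not such a sum.

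We work directly in discrete time. Let $L$ be the type that completes the collection. The effect of any perturbation of $p$ on the law of $T$ can be read from the conditional law of $L$ given $T$, and the argument runs as follows:
\[
 \text{ratios of coefficients}\quad\longrightarrow\quad
 \text{law of $L$ given $T$}\quad\longrightarrow\quad
 \text{convex order}.
\]
The main new step is an inequality for three coupons, Lemma~\ref{lem:three}, which allows us to compare vectors at the same distance from $u$.

\subsection{Summary of results}

Throughout, $m\ge1$, $N\ge2$, and $\Delta$ is the set of positive probability vectors of length $N$. Write $T_p$ for $T$ under $p$, and put $\mu(p)=\E T_p$. As usual~\cite{SS}, $X\cx Y$ means that $\E\varphi(X)\le\E\varphi(Y)$ for every convex $\varphi:\R\to\R$. We write $q\tle p$ if
\begin{equation}\label{eq:order}
 \Pbb(T_q>n)\le\Pbb(T_p>n)\ \text{ for all }n,
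 \qquad\text{and}\qquad
 \frac{T_q}{\mu(q)}\cx\frac{T_p}{\mu(p)}.
\end{equation}
We write $q\tlt p$ if also $\mu(q)<\mu(p)$. These relations are transitive and unaffected by permuting coordinates. By Lemma~\ref{lem:moments}, $q\tlt p$ gives strict inequality between the variances, and between the absolute central moments of each order $r\ge1$. With $\mathbf e_i$ the $i$th unit vector, put
\[
 u^\delta=(1-\delta)u+\delta\,\mathbf e_N,\qquad -\frac1{N-1}<\delta<1.
\]
This vector has one heavy coupon if $\delta>0$ and one light coupon if $\delta<0$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \textbf{Convex order beyond rays} (Theorem~\ref{thm:monotone}). Let $P_k$ and $Q_k$ be the sums of the $k$ smallest coordinates of $p$ and $q$. If $P_k/Q_k$ is nondecreasing in $k$, then $q\tle p$. In particular $u\tlt p$ for every $p\ne u$, and $\tlt$ holds along every ray. Majorization cannot replace this hypothesis for any $m\ge1$ and $N\ge3$ (Proposition~\ref{prop:transfer}).

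\item \textbf{Extremal profiles} (Theorem~\ref{thm:profile}). Measure distance from $u$ by the Euclidean or Hellinger distance, either Kullback--Leibler divergence, or a R\'enyi divergence of positive order. If $\delta_-<0<\delta_+$ and $u^{\delta_\pm}$ are at the same distance as $p$, then
\[
 u^{\delta_+}\tle p\tle u^{\delta_-}.
\]
The number $\delta_+$ always exists, and the variance is unbounded at that distance when $\delta_-$ does not. This gives the best possible bounds in Long's stability problem.

\item \textbf{Sharp stability} (Theorem~\ref{thm:stability} and Corollary~\ref{cor:euclid}). For every $p\in\Delta$,
\[
 \frac{\Var_p(T)}{\Var_u(T)}\ge\exp\left\{\frac{2N}{N-1}\KL(u\Vert p)\right\}
 \ge\exp\left\{4\|p-u\|_2^2\right\}.
\]
The constant $2N/(N-1)$ is optimal for every $m$ and $N$.

\item \textbf{Likelihood-ratio extremality} (Theorem~\ref{thm:lr}). The ratio $\Pbb_p(T=n)/\Pbb_u(T=n)$ is nondecreasing in $n\ge mN$.
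\end{enumerate}

\section{The last coupon and exact derivative identities}

Put
\[
 \pi_i(n)=\Pbb_p(T=n,\ L=i),\qquad
 w_k=\frac{m!}{(m+k)!},\qquad W(y)=\sum_{k\ge0}w_ky^k.
\]
A \emph{direction} is a vector $v\in\R^N$ with $\sum_iv_i=0$. Its \emph{score} at $p$ is
\begin{equation}\label{eq:score}
 \gamma_v(n)=-\E_p\left[\frac{v_L}{p_L}\,\middle|\,T=n\right]
 =-\frac1{\Pbb_p(T=n)}\sum_{i=1}^N\frac{v_i}{p_i}\pi_i(n),
 \qquad n\ge mN.
\end{equation}

\begin{proposition}[Last-coupon identities]\label{prop:identities}
For $r\ge0$ and $n=mN+r$,
\begin{equation}\label{eq:pi}
 \pi_i(n)=K_r\,[t^r]\prod_{j\ne i}W(p_jt),
 \qquad K_r=\frac{m\,(n-1)!}{(m!)^N}\prod_{j=1}^Np_j^m.
\end{equation}
For every direction $v$, the directional derivative in $p$ satisfies
\begin{equation}\label{eq:derivative}
 \partial_v\Pbb_p(T>n)=n\,\gamma_v(n)\,\Pbb_p(T=n).
\end{equation}
\end{proposition}

\begin{proof}
The event $\{T=n,L=i\}$ says that draw $n$ has type $i$, and that the first $n-1$ draws contain exactly $m-1$ copies of type $i$ and at least $m$ copies of every other type. Summing the multinomial probabilities gives \eqref{eq:pi}.

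Next, $\Pbb_p(T\le n)$ is the sum of $n!\prod_jp_j^{k_j}/k_j!$ over all $(k_j)$ with $\sum_jk_j=n$ and every $k_j\ge m$. Differentiate this polynomial in $p_i$, and separate the terms with $k_i=m$ from those with $k_i>m$. The result is
\[
 n\left\{\Pbb_p(T\le n-1)+\frac{\pi_i(n)}{p_i}\right\}.
\]
Multiplying by $v_i$ and summing over $i$ gives \eqref{eq:derivative}, because $\sum_iv_i=0$.
\end{proof}

For $n<mN$ the tail probability is identically one. On compact subsets of $\Delta$ the tails decay geometrically, uniformly in $p$, and $|\gamma_v|\le\max_i|v_i|/p_i$. This justifies the termwise differentiations below.

For a power series $A(t)$, write $A_r$ for the coefficient of $t^r$. The next lemma is a standard fact of total positivity~\cite{Karlin}.

\begin{lemma}[Convolution]\label{lem:conv}
Suppose that $B_r>0$ and that $A_r/B_r$ is nondecreasing in $r\ge0$. Then, for every $x>0$, the series $\tilde A(t)=A(t)W(xt)$ and $\tilde B(t)=B(t)W(xt)$ have the same two properties.
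\end{lemma}

\begin{proof}
Put $R_k=w_kx^k$ for $k\ge0$, and $R_{-1}=0$. Expanding the products gives
\[
 \tilde A_{r+1}\tilde B_r-\tilde A_r\tilde B_{r+1}
 =\sum_{0\le j<k\le r+1}(A_kB_j-A_jB_k)(R_{r+1-k}R_{r-j}-R_{r-k}R_{r+1-j}).
\]
The first factor is nonnegative by hypothesis. So is the second, because $R_{k+1}/R_k=x/(m+k+1)$ decreases in $k$.
\end{proof}

\begin{lemma}[Last-coupon ratios]\label{lem:last}
If $p_i\le p_j$, then $\pi_i(n)/\pi_j(n)$ equals $1$ at $n=mN$ and is nondecreasing in $n$. Consequently, if $p_i=\min_jp_j$, then $\pi_i(n)/\Pbb_p(T=n)$ is nondecreasing.
\end{lemma}

\begin{proof}
The coefficients of $W(p_jt)$ and $W(p_it)$ have ratio $(p_j/p_i)^r$. Multiply both series by the factors $W(p_kt)$, $k\ne i,j$, one at a time, and use Lemma~\ref{lem:conv} and \eqref{eq:pi}. For the last assertion, the reciprocal is $\sum_j\pi_j(n)/\pi_i(n)$.
\end{proof}

For two coupons, put $A_r(x,y)=[t^r]W(xt)W(yt)=\sum_{j+k=r}w_jw_kx^jy^k$ and $A_{-1}=0$. Write $r+2m=(m+j)+(m+k)$, and use $(m+j)w_j=w_{j-1}$ for $j\ge1$. This gives
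\begin{equation}\label{eq:recurrence}
 (r+2m)A_r(x,y)=(x+y)A_{r-1}(x,y)+mw_r(x^r+y^r),\qquad r\ge0.
\end{equation}

\begin{lemma}[Recurrence comparison]\label{lem:rec}
Let $s>0$ and $X_{-1}=Y_{-1}=0$. Suppose that, for $r\ge0$,
\[
 (r+2m)X_r=sX_{r-1}+\xi_r,\qquad (r+2m)Y_r=sY_{r-1}+\eta_r,
\]
where $\eta_r>0$ and $\xi_r/\eta_r$ is nondecreasing. Then $X_r/Y_r$ is nondecreasing.
\end{lemma}

\begin{proof}
We have $X_0/Y_0=\xi_0/\eta_0$. For $r\ge1$, the ratio $X_r/Y_r$ is a convex combination of $X_{r-1}/Y_{r-1}$ and $\xi_r/\eta_r$. Induction gives $X_{r-1}/Y_{r-1}\le X_r/Y_r\le\xi_r/\eta_r$.
\end{proof}

\section{Convex order beyond rays}

\subsection{Spreading directions}

We first record what the order \eqref{eq:order} says about deviations from the mean.

\begin{lemma}[Centered comparison]\label{lem:moments}
If $q\tle p$ and $0\le\lambda\le\mu(p)/\mu(q)$, then
\[
 \lambda\,(T_q-\mu(q))\cx T_p-\mu(p).
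\]
In particular, $\Var_p(T)\ge(\mu(p)/\mu(q))^2\Var_q(T)$.
\end{lemma}

\begin{proof}
For $\lambda=\mu(p)/\mu(q)$, apply \eqref{eq:order} to $x\mapsto\varphi(\mu(p)(x-1))$. If $Z$ has mean zero, then $\lambda\mapsto\E\varphi(\lambda Z)$ is convex and, by Jensen's inequality, minimal at $0$. It is therefore nondecreasing on $[0,\infty)$, which covers the smaller values of $\lambda$.
\end{proof}

Call a direction $v$ \emph{spreading at $p$} if $\gamma_v$ is nonnegative and nondecreasing. Call it \emph{strictly spreading} if, in addition, $\gamma_v$ is not identically zero. Since $\gamma_v$ is linear in $v$, the spreading directions form a convex cone. We use Chebyshev's association inequality: two nondecreasing functions of one random variable have nonnegative covariance.

\begin{lemma}[Path comparison]\label{lem:path}
Let $p:[\theta_0,\theta_1]\to\Delta$ be a $C^1$ path such that $p'(\theta)$ is spreading at $p(\theta)$ for $\theta_0<\theta<\theta_1$. Then $p(\theta_0)\tle p(\theta_1)$. If $p'(\theta)$ is strictly spreading for some such $\theta$, then $p(\theta_0)\tlt p(\theta_1)$.
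\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{p'(\theta)}$ and $\mu=\mu(p(\theta))$. By \eqref{eq:derivative}, every tail probability is nondecreasing in $\theta$, and summing over $n$ gives
\begin{equation}\label{eq:meanprime}
 \mu'=\E[T\gamma(T)].
\end{equation}
This proves the first half of \eqref{eq:order} and the claim about strictness.

Let $\varphi$ be smooth and convex with bounded derivative. Let $\E^*Z=\E[TZ]/\mu$ denote expectation under the size-biased law. By \eqref{eq:derivative}, \eqref{eq:meanprime} and convexity,
\begin{align*}
 \frac{d}{d\theta}\E\varphi(T/\mu)
 &=\E\left[T\gamma(T)\left\{\varphi\Bigl(\frac{T+1}\mu\Bigr)-\varphi\Bigl(\frac T\mu\Bigr)\right\}\right]
   -\frac{\mu'}{\mu^2}\E\left[T\varphi'(T/\mu)\right]\\
 &\ge\E^*\left[\gamma(T)\varphi'(T/\mu)\right]-\E^*[\gamma(T)]\,\E^*[\varphi'(T/\mu)].
\end{align*}
The last line is nonnegative by Chebyshev's inequality. A Lipschitz convex function is a uniform limit of such functions $\varphi$, and every convex function is an increasing limit of Lipschitz convex ones. The second half of \eqref{eq:order} follows.
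\end{proof}

\subsection{The monotonicity theorem}

\begin{theorem}[Convex-order monotonicity]\label{thm:monotone}
Let $p,q\in\Delta$ have nondecreasing coordinates, with partial sums $P_k$ and $Q_k$. If $p\ne q$ and $P_k/Q_k$ is nondecreasing in $k$, then $q\tlt p$.
\end{theorem}

\begin{proof}
Fix $0<\theta<1$ and put $x=(1-\theta)q+\theta p$. Its coordinates are nondecreasing; call their partial sums $X_k$. For $1\le k<N$, consider the direction
\[
 v^{(k)}=(-x_1,\ldots,-x_k,X_k,0,\ldots,0).
\]
With $\Pi_k=\pi_1+\cdots+\pi_k$ computed at $x$, its score is
\[
 \gamma_{v^{(k)}}(n)=\frac{\Pi_k(n)}{\Pi_N(n)}
 \left(1-\frac{X_k}{x_{k+1}}\,\frac{\pi_{k+1}(n)}{\Pi_k(n)}\right).
\]
By Lemma~\ref{lem:last}, $\pi_j/\Pi_k$ is nonincreasing for each $j>k$. Both factors are therefore nondecreasing. At $n=mN$ the second equals $1-X_k/(kx_{k+1})\ge0$. Thus $v^{(k)}$ is spreading at $x$, and strictly so if $x_{k+1}>X_k/k$.

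Now put $\rho_k=P_k/Q_k$ and
\[
 d_k=\frac{Q_k-P_k}{X_k}=\frac{1-\rho_k}{1-\theta+\theta\rho_k}.
\]
The last expression is strictly decreasing in $\rho_k$. Hence $d_1\ge\cdots\ge d_N=0$. The $j$th partial sum of $v^{(k)}$ is $-X_j$ for $j\le k$ and $0$ for $j>k$. Comparing partial sums, we get
\[
 p-q=\sum_{k=1}^{N-1}(d_k-d_{k+1})v^{(k)},
\]
so $p-q$ is spreading at $x$.

Since $p\ne q$, we have $\rho_k<\rho_{k+1}$ for some $k$. For this $k$, $d_k>d_{k+1}$ and $X_{k+1}/X_k>Q_{k+1}/Q_k\ge1+1/k$, so $x_{k+1}>X_k/k$. Hence $p-q$ is strictly spreading, and Lemma~\ref{lem:path} applies to the segment from $q$ to $p$.
\end{proof}

\begin{corollary}[Rays and power laws]\label{cor:rays}
If $p\ne u$ and $0\le\theta_0<\theta_1\le1$, then
\[
 u+\theta_0(p-u)\ \tlt\ u+\theta_1(p-u).
\]
Also, if $q_j\propto j^{-\alpha}$ and $p_j\propto j^{-\beta}$ with $0\le\alpha<\beta$, then $q\tlt p$.
\end{corollary}

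\begin{proof}
Arrange the coordinates in nondecreasing order. For the first claim it suffices to compare $p$ with $q=(1-\theta)u+\theta p$, where $0\le\theta<1$. Then $Q_k/P_k=\theta+(1-\theta)k/(NP_k)$, which is nonincreasing because $P_k/k$ is nondecreasing. In the second case the ratios $p_i/q_i$ are increasing, and $P_k/Q_k$ is a weighted average of the first $k$ of them.
\end{proof}

By Lemma~\ref{lem:moments}, the first claim contains the theorem of~\cite{Long}.

\subsection{Why majorization is not enough}

The vector $p$ majorizes $q$ when $P_k/Q_k\le1$ for all $k$. It is remarked in~\cite{Long} that averaging two coordinates can increase the variance when $m=1$. The next result locates this failure for every $m$.

\begin{proposition}[Two-coupon transfers]\label{prop:transfer}
Let $1\le i<j\le N$ and $v=\mathbf e_j-\mathbf e_i$. If $i=1$, then $\partial_v\Var_p(T)>0$ whenever $p_1<\cdots<p_N$. If $i\ge2$, then $\partial_v\Var_p(T)<0$ for some $p$ with $p_1<\cdots<p_N$. Thus, for every $m$, the variance is Schur-convex if and only if $N=2$.
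\end{proposition}

\begin{proof}
Put $\tau_n=\partial_v\Pbb_p(T>n)=n\{\pi_i(n)/p_i-\pi_j(n)/p_j\}$. By Lemma~\ref{lem:last}, $\tau_n\ge0$. The tail-sum formulas for the first two moments give
\begin{equation}\label{eq:varprime}
 \partial_v\Var_p(T)=\sum_n(2n+1-2\mu)\tau_n=\mu\,\E^*[\gamma_v(T)(2T+1-2\mu)].
\end{equation}
If $i=1$, then
\[
 \gamma_v(n)=\frac{\pi_1(n)}{\Pbb_p(T=n)}\left(\frac1{p_1}-\frac{\pi_j(n)}{p_j\pi_1(n)}\right)
\]
is positive and nondecreasing. Since $\E^*T\ge\mu$, Chebyshev's inequality shows that \eqref{eq:varprime} is positive.

If $i\ge2$, fix positive numbers $x_2<\cdots<x_N$ with sum one. Take $p_1=\varepsilon$ and $p_k=(1-\varepsilon)x_k$ for $k\ge2$. Below, $c$ and $C$ are positive constants independent of small $\varepsilon$. By \eqref{eq:pi}, $\tau_{mN}\ge c\varepsilon^m$. A union bound over the positions of $m$ copies of type $1$ and $m-1$ copies of type $i$ gives
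\[
 \pi_i(n)\le n^{2m-1}\varepsilon^m(1-p_i)^{n-2m}.
\]
Hence $\sum_n(2n+1)\tau_n\le C\varepsilon^m$. Since $\mu\ge m/\varepsilon$, \eqref{eq:varprime} is at most $C\varepsilon^m-2mc\varepsilon^{m-1}$, which is negative for small $\varepsilon$.
\end{proof}

\section{Extremal profiles at a given distance}

\subsection{The three-coupon lemma}

For $0<a<b<c$, put
\[
 \omega_a=(b-a)(c-a),\qquad \omega_b=-(b-a)(c-b),\qquad \omega_c=(c-a)(c-b).
\]
Then $g[a,b,c]=g(a)/\omega_a+g(b)/\omega_b+g(c)/\omega_c$ is the second divided difference of $g$. It vanishes for affine $g$ and is nonnegative for convex $g$. For $g(x)=x^r$ it equals
\begin{equation}\label{eq:divided}
 \sum_{\ell=0}^{r-2}a^\ell h_{r-2-\ell},
 \qquad\text{where}\quad h_k=\frac{c^{k+1}-b^{k+1}}{c-b}.
\end{equation}

\begin{lemma}[Three-coupon lemma]\label{lem:three}
Suppose that $(p_i,p_j,p_k)=(a,b,c)$ with $a<b<c$, and that $a$ is the smallest coordinate of $p$. Then
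\[
 v^{ijk}=-\frac a{\omega_a}\mathbf e_i-\frac b{\omega_b}\mathbf e_j-\frac c{\omega_c}\mathbf e_k
\]
is a strictly spreading direction at $p$.
\end{lemma}

\begin{proof}
The coordinates of $v=v^{ijk}$ sum to zero, because the identity function is affine. Define $S(t)=\sum_rS_rt^r$ by
\[
 S_r=\frac{A_r(b,c)}{\omega_a}+\frac{A_r(a,c)}{\omega_b}+\frac{A_r(a,b)}{\omega_c},
\]
and let $R(t)$ be the product of $W(p_lt)$ over $l\notin\{i,j,k\}$. By \eqref{eq:score} and \eqref{eq:pi}, for $n=mN+r$,
\begin{equation}\label{eq:threescore}
 \gamma_v(n)=\frac{\pi_i(n)}{\Pbb_p(T=n)}\cdot\frac{[t^r]\,S(t)R(t)}{[t^r]\,W(bt)W(ct)R(t)}.
\end{equation}
The first factor is positive and nondecreasing by Lemma~\ref{lem:last}. By Lemma~\ref{lem:conv}, it remains to show that $S_r/A_r(b,c)$ is nonnegative, nondecreasing, and not identically zero.

Apply \eqref{eq:recurrence} to the three terms of $S_r$, writing
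\[
 a+c=(b+c)-(b-a),\qquad a+b=(b+c)-(c-a).
\]
We obtain $(r+2m)S_r=(b+c)S_{r-1}+\xi_r$, where
\[
 \xi_r=\frac{A_{r-1}(a,c)-A_{r-1}(a,b)}{c-b}
 +mw_r\sum_{x\in\{a,b,c\}}\frac{a^r+b^r+c^r-x^r}{\omega_x}.
\]
Expanding the first term and using \eqref{eq:divided} in the second gives
\[
 \xi_r=\sum_{\ell=0}^{r-2}(w_\ell w_{r-1-\ell}-mw_r)\,a^\ell h_{r-2-\ell}.
\]
The sequence $A_r(b,c)$ satisfies the same recurrence with $\eta_r=mw_r(b^r+c^r)$ in place of $\xi_r$, and
\begin{equation}\label{eq:source}
 \frac{\xi_r}{\eta_r}=\frac1m\sum_{\ell=0}^{r-2}a^\ell
 \left(\frac{w_\ell w_{r-1-\ell}}{w_r}-m\right)\frac{h_{r-2-\ell}}{b^r+c^r}.
\end{equation}
Fix $\ell$ and let $r\ge\ell+2$. The quantity
\[
 \frac{w_\ell w_{r-1-\ell}}{w_r}=(m+r-\ell)\prod_{\nu=1}^{\ell}\frac{m+r-\ell+\nu}{m+\nu}
\]
exceeds $m$ and increases with $r$. The quotient $h_{r-2-\ell}/(b^r+c^r)$ is also nondecreasing in $r$, because $h_{k+1}\ge ch_k$ and $b^{r+1}+c^{r+1}\le c(b^r+c^r)$.

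So every term of \eqref{eq:source} is positive and nondecreasing in $r$, and raising $r$ only adds further terms. Thus $\xi_r/\eta_r$ vanishes for $r\le1$, is positive for $r\ge2$, and is nondecreasing. It follows that $S_0=S_1=0$ and $S_r>0$ for $r\ge2$. By Lemma~\ref{lem:rec}, $S_r/A_r(b,c)$ is nondecreasing.
\end{proof}

\subsection{Paths with fixed product}

Call $f\in C^1(0,1)$ \emph{admissible} if $f$ is strictly convex and $xf'(x)$ is convex. Put $\Phi_f(p)=\sum_if(p_i)$. The functions
\[
 -\log x,\qquad x\log x,\qquad \frac{x^s}{s(s-1)}\quad(s>0,\ s\ne1)
\]
are admissible. The level sets of $\Phi_f$ are then those of $\KL(u\Vert p)$, of $\KL(p\Vert u)$, and of the R\'enyi divergence of order $s$ of $p$ from $u$, respectively. The values $s=2$ and $s=1/2$ give the Euclidean and Hellinger distances.

\begin{proposition}[Reduction to one exceptional coupon]\label{prop:product}
For $p\ne u$ there are $\beta<0<\alpha$ such that $u^\alpha$, $p$ and $u^\beta$ have the same product of coordinates, and
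\[
 u^\alpha\tle p\tle u^\beta,\qquad
 \Phi_f(u^\alpha)\ge\Phi_f(p)\ge\Phi_f(u^\beta)\quad\text{for every admissible }f.
\]
Each relation $\tle$ is strict unless its two vectors agree up to a permutation.
\end{proposition}

\begin{proof}
We first describe one move. Let $I,J,K$ be disjoint nonempty sets of indices on which $p$ takes constant values $a\le b\le c$, respectively, with $a<c$. Keep the other coordinates fixed, use $b$ as a parameter, and let $a$ and $c$ solve
\begin{equation}\label{eq:ode}
 \frac{da}{db}=-\frac{|J|}{|I|}\,\frac{a(c-b)}{b(c-a)},\qquad
 \frac{dc}{db}=-\frac{|J|}{|K|}\,\frac{c(b-a)}{b(c-a)}.
\end{equation}
Both $|I|a+|J|b+|K|c$ and $a^{|I|}b^{|J|}c^{|K|}$ are conserved. They confine the solution to a compact set of positive triples, and this set avoids $a=b=c$ by the equality case of the arithmetic--geometric mean inequality. Hence \eqref{eq:ode} is nonsingular as long as $a\le b\le c$. In that region $a$ and $c$ are nonincreasing functions of $b$. We can therefore raise $b$ until $b=c$, or lower it until $a=b$.

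When $a<b<c$, the velocity $dp/db$ is $|J|(b-a)(c-b)/b$ times the average of $v^{ijk}$ over $(i,j,k)\in I\times J\times K$. With $g(x)=xf'(x)$, we have
\begin{equation}\label{eq:Phi}
 \partial_{v^{ijk}}\Phi_f=-g[a,b,c]\le0.
\end{equation}
So $\Phi_f$ is nonincreasing in $b$. If $a$ remains the smallest coordinate, Lemmas~\ref{lem:three} and~\ref{lem:path} show that the vector increases strictly in the order $\tlt$ as $b$ increases.

Now sort $p$ so that $p_1\le\cdots\le p_N$. To find $u^\alpha$, let $I$ be the set of indices of the smallest coordinates. If $|I|\le N-2$, take $J=\{|I|+1\}$ and $K=\{N\}$, and lower $b$ until $a=b$. The vector stays sorted, so $a$ stays minimal, and the number of smallest coordinates goes up. After at most $N-2$ moves we reach a vector $u^\alpha$ with $\alpha>0$.

To find $u^\beta$, start again from $p$, and let $K$ be the set of indices of the largest coordinates. If $|K|\le N-2$, take $J=\{N-|K|\}$ and $I=\{1\}$, and raise $b$ until $b=c$. Again the vector stays sorted, and now the number of largest coordinates goes up. After at most $N-2$ moves we reach a permutation of some $u^\beta$ with $\beta<0$. In both constructions, the comparison is strict if at least one move is made.
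\end{proof}

\subsection{The profile theorem}

\begin{theorem}[Extremal profiles]\label{thm:profile}
Let $m\ge1$ and $N\ge2$, let $f$ be admissible, and let $p\in\Delta$ with $p\ne u$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item There is a unique $\delta_+\in(0,1)$ with $\Phi_f(u^{\delta_+})=\Phi_f(p)$. Either $p$ is a permutation of $u^{\delta_+}$, or $u^{\delta_+}\tlt p$.
\item There is at most one $\delta_-<0$ with $\Phi_f(u^{\delta_-})=\Phi_f(p)$. If it exists, then either $p$ is a permutation of $u^{\delta_-}$, or $p\tlt u^{\delta_-}$. If it does not exist, the variance of $T$ is unbounded on $\{q\in\Delta:\Phi_f(q)=\Phi_f(p)\}$.
\end{enumerate}
In particular, up to permutations, $u^{\delta_+}$ is the unique minimizer of the variance on this level set, and $u^{\delta_-}$, when it exists, is the unique maximizer.
\end{theorem}

\begin{proof}
The function $\Phi_f$ is strictly convex and symmetric, so its unique minimizer is $u$. Hence $\Phi_f(u^\delta)$ is strictly decreasing for $\delta\le0$ and strictly increasing for $\delta\ge0$. Take $\alpha$ and $\beta$ from Proposition~\ref{prop:product}.

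Since $\Phi_f(u)<\Phi_f(p)\le\Phi_f(u^\alpha)$, the number $\delta_+$ exists and is at most $\alpha$. Corollary~\ref{cor:rays} gives $u^{\delta_+}\tle u^\alpha\tle p$. One of these relations is strict unless $\delta_+=\alpha$ and $p$ is a permutation of $u^\alpha$. This proves (a). If $\delta_-$ exists, then $\Phi_f(u^\beta)\le\Phi_f(p)$ forces $\delta_-\le\beta$, and in the same way $p\tle u^\beta\tle u^{\delta_-}$, with the stated strictness.

If $\delta_-$ does not exist, then $\Phi_f(u^\delta)<\Phi_f(p)$ for all $\delta<0$. For small $\varepsilon$, take the two vectors $u^\delta$, one with $\delta<0$ and one with $\delta>\delta_+$, whose smallest coordinate is $\varepsilon$. Permute them so that both have first coordinate $\varepsilon$. The segment joining them meets the level set at some $q$ with $q_1=\varepsilon$. Then $\mu(q)\ge m/\varepsilon$. Since $u\tle q$, Lemma~\ref{lem:moments} shows that $\Var_q(T)\to\infty$ as $\varepsilon\to0$.
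\end{proof}

The extremal values are explicit. Let $F$ be the $\operatorname{Gamma}(m,1)$ distribution function, and let $b=(1-\delta)/N$ and $c=1-(N-1)b$. The moment formulas of~\cite{DP} give
\[
 \Var_{u^\delta}(T)=2M_1-M_0-M_0^2,\qquad
 M_k=\int_0^\infty t^k\left[1-F(bt)^{N-1}F(ct)\right]dt.
\]

\begin{remark}[The range of powers is exact]\label{rem:negative}
For $N\ge3$, part (a) fails for every $f(x)=x^s$ with $s<0$. Here $xf'(x)$ is strictly concave, so the inequality in \eqref{eq:Phi} is strictly reversed. If $p$ has three distinct coordinates, then $\Phi_f(u^\alpha)<\Phi_f(p)$, and hence $\delta_+>\alpha$. The coordinates of $u^{\delta_+}$ therefore have a smaller product than those of $p$. By \eqref{eq:pi}, $T$ is less likely to equal $mN$ under $u^{\delta_+}$ than under $p$, which violates the first half of \eqref{eq:order}.
\end{remark}

\section{Sharp variance stability}

We now turn Theorem~\ref{thm:profile} into a closed-form inequality. Put
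\[
 \Lambda(p)=\prod_{i=1}^N(Np_i)^{-1/(N-1)}
 =\exp\left\{\frac N{N-1}\KL(u\Vert p)\right\}.
\]
On the family $u^\delta$,
\begin{equation}\label{eq:Lambda}
 \Lambda(u^\delta)=\frac{(1+(N-1)\delta)^{-1/(N-1)}}{1-\delta},\qquad
 \frac d{d\delta}\log\Lambda(u^\delta)=\frac1{1-\delta}-\frac1{1+(N-1)\delta}.
\end{equation}

\begin{lemma}[The heavy coupon is rarely last]\label{lem:heavy}
Let $0\le\delta<1$ and $b=(1-\delta)/N$. Then $\Pbb_{u^\delta}(L=N)\le b$.
\end{lemma}

\begin{proof}
Put $c=1-(N-1)b$ and $\lambda=c/b\ge1$. Let the draws occur at the points of a rate-one Poisson process. Type $i$ then receives its $m$th copy at time $Y_i/p_i$, where the $Y_i$ are independent $\operatorname{Gamma}(m,1)$ variables. With $\bar F=1-F$ and $M=\max_{i<N}Y_i$,
\[
 \Pbb(L=N)=\Pbb(Y_N>\lambda M)=\E\bar F(\lambda M).
\]
The Gamma hazard rate is nondecreasing for $m\ge1$, so $\log\bar F$ is concave and $\bar F(\lambda y)\le\bar F(y)^\lambda$. Also, $\bar F(M)$ is the minimum of $N-1$ independent uniform variables. Therefore
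\[
 \Pbb(L=N)\le\E\bar F(M)^\lambda=\prod_{j=1}^{N-1}\frac j{j+\lambda}
 \le\frac{N-1}{N-1+\lambda}\prod_{j=1}^{N-2}\frac j{j+1}
 =\frac1{N-1+\lambda}=b.\qedhere
\]
\end{proof}

\begin{theorem}[Sharp stability]\label{thm:stability}
For every $m\ge1$, $N\ge2$ and $p\in\Delta$,
\[
 \mu(p)\ge\Lambda(p)\mu(u),\qquad
 \Lambda(p)\,(T_u-\mu(u))\cx T_p-\mu(p),
\]
and
\begin{equation}\label{eq:stability}
 \Var_p(T)\ge\Lambda(p)^2\Var_u(T),
\end{equation}
with equality in \eqref{eq:stability} only at $p=u$. The exponent is optimal: for each $m$, each $N$ and each $\kappa>2$, the infimum of $\Var_p(T)/\Lambda(p)^\kappa$ over $\Delta$ is zero.
\end{theorem}

\begin{proof}
Since $u\tle p$, Lemma~\ref{lem:moments} reduces the inequalities and the equality case to the claim that $\mu(p)>\Lambda(p)\mu(u)$ for $p\ne u$. By Proposition~\ref{prop:product}, it is enough to prove this for $p=u^\delta$ with $0<\delta<1$.

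Let $b=(1-\delta)/N$ and $c=1-(N-1)b$. The path $\delta\mapsto u^\delta$ has velocity $\mathbf e_N-u$, whose score is
\[
 \gamma(n)=\frac1{Nb}\left(1-\frac{\Pbb(L=N\mid T=n)}c\right).
\]
By Lemma~\ref{lem:last}, $\Pbb(L=N\mid T=n)$ is nonincreasing and starts at $1/N>b$. Its average is at most $b$ by Lemma~\ref{lem:heavy}. Thus $\gamma$ is nondecreasing and nonconstant, so $T$ and $\gamma(T)$ have positive covariance. Now \eqref{eq:meanprime} and \eqref{eq:Lambda} give
\[
 \frac d{d\delta}\log\mu(u^\delta)=\frac{\E[T\gamma(T)]}{\E T}
 >\E\gamma(T)\ge\frac1{Nb}-\frac1{Nc}=\frac d{d\delta}\log\Lambda(u^\delta).
\]
Integrating from $0$ proves the claim.

For optimality, $T$ is at most the sum over $i$ of the negative binomial waiting times for $m$ copies of type $i$. Hence $\Var_{u^\delta}(T)\le C_{m,N}(1-\delta)^{-2}$. On the other hand, $\Lambda(u^\delta)\ge N^{-1/(N-1)}(1-\delta)^{-1}$. Let $\delta\to1$.
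\end{proof}

For any admissible $f$, Theorems~\ref{thm:profile} and~\ref{thm:stability} combine to give
\[
 \Var_p(T)\ge\Var_{u^{\delta_+}}(T)\ge\Lambda(u^{\delta_+})^2\Var_u(T).
\]
The choice $f(x)=x\log x$ covers $\KL(p\Vert u)$. For the Euclidean distance, $\delta_+$ has a closed form.

\begin{corollary}[Euclidean stability]\label{cor:euclid}
Let $p\in\Delta$ and $\delta=\sqrt{N/(N-1)}\,\|p-u\|_2$. Then $\Var_p(T)\ge\Var_{u^\delta}(T)$, and
\[
 \frac{\Var_p(T)}{\Var_u(T)}\ge\Lambda(p)^2
 \ge\frac{(1+(N-1)\delta)^{-2/(N-1)}}{(1-\delta)^2}
 \ge\exp\left\{4\|p-u\|_2^2\right\}.
\]
\end{corollary}

\begin{proof}
Assume $p\ne u$. Since $\|u^\delta-u\|_2^2=\delta^2(N-1)/N$, we have $\delta=\delta_+$ for $f(x)=x^2$. The first assertion is then Theorem~\ref{thm:profile}. Its proof shows that $\delta\le\alpha$, so $\Lambda(p)=\Lambda(u^\alpha)\ge\Lambda(u^\delta)$. Finally, $(1-\delta)(1+(N-1)\delta)\le N^2/(4(N-1))$, so the derivative in \eqref{eq:Lambda} is at least $4\delta(N-1)/N$. Integration gives $\log\Lambda(u^\delta)\ge2\|p-u\|_2^2$.
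\end{proof}

\begin{remark}[Asymptotic equality]
For fixed $m$ and fixed $\delta\in(0,1)$, the ratio of the two sides of \eqref{eq:stability} at $p=u^\delta$ tends to one as $N\to\infty$. To see this, let $T'$ be the time needed to complete the first $N-1$ types. Then $T-T'$ is bounded in $L^2$, because it is at most the waiting time for $m$ heavy coupons. Moreover, $T'$ is a sum of $M$ independent geometric variables with success probability $s=(N-1)(1-\delta)/N$, where $M$ is independent of them and has the law of $T_m(N-1)$ for equal probabilities. Thus
\[
 \Var(T')=\frac{\Var(M)+(1-s)\E M}{s^2}.
\]
By~\cite[Corollary~3.4]{Long}, $\Var_u(T_m(N))\sim\pi^2N^2/6$ and $\E_uT_m(N)=O(N\log N)$ for fixed $m$. Hence $\Var_{u^\delta}(T)/\Var_u(T)\to(1-\delta)^{-2}$, which is also the limit of $\Lambda(u^\delta)^2$.
\end{remark}

\section{Likelihood-ratio extremality}

At the uniform vector, the first half of \eqref{eq:order} can also be strengthened.

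\begin{theorem}[Likelihood-ratio order]\label{thm:lr}
For every $m\ge1$, $N\ge2$ and $p\in\Delta$, the ratio $\Pbb_p(T=n)/\Pbb_u(T=n)$ is nondecreasing in $n\ge mN$.
\end{theorem}

\begin{proof}
For $x\in(0,\infty)^{N-1}$, let $\bar x$ be the mean of its coordinates, and put
\[
 G_r(x)=[t^r]\prod_{j=1}^{N-1}W(x_jt),\qquad \sigma_r=\frac{G_{r+1}(\one)}{G_r(\one)}.
\]
We claim that
\begin{equation}\label{eq:G}
 G_{r+1}(x)\ge\sigma_r\,\bar x\,G_r(x).
\end{equation}
Let $0<a'\le a\le b\le b'$ with $a+b=a'+b'$. The quantity
\[
 \frac{a^{r+1}+b^{r+1}}{a^r+b^r}=\frac{a+b}2+\frac{b-a}2\cdot\frac{b^r-a^r}{b^r+a^r}
\]
does not decrease when $(a,b)$ is replaced by $(a',b')$. So $((a')^r+(b')^r)/(a^r+b^r)$ is nondecreasing in $r$. By \eqref{eq:recurrence} and Lemma~\ref{lem:rec}, so is $A_r(a',b')/A_r(a,b)$. Lemma~\ref{lem:conv} now shows that moving two coordinates of $x$ closer together, with their sum fixed, cannot increase $G_{r+1}/G_r$. Finitely many such moves lead to $\bar x\one$, where this ratio is $\sigma_r\bar x$ by homogeneity. This proves \eqref{eq:G}.

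Let $p^{(i)}$ be $p$ with its $i$th coordinate deleted, and put $Z_r(p)=\sum_iG_r(p^{(i)})$. By Lemma~\ref{lem:last}, the numbers $G_r(p^{(i)})$ and $1-p_i$ are similarly ordered. Thus \eqref{eq:G} and Chebyshev's inequality give
\[
 Z_{r+1}(p)\ge\sigma_r\sum_{i=1}^N\frac{1-p_i}{N-1}G_r(p^{(i)})\ge\frac{\sigma_r}NZ_r(p),
\]
with equality throughout at $p=u$. Hence $Z_r(p)/Z_r(u)$ is nondecreasing. By \eqref{eq:pi}, the ratio in the theorem at $n=mN+r$ is $\prod_i(Np_i)^m$ times $Z_r(p)/Z_r(u)$.
\end{proof}

\section{Concluding remarks and open problems}

Variance extremality is one consequence of a comparison of the whole law of $T$. That comparison holds along any path whose score is nonnegative and nondecreasing, and such paths are plentiful enough to identify both extremal vectors at a given distance from $u$. The same comparison governs the mean absolute deviation, the higher absolute central moments, and the centered moment generating function.

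The following questions are not settled here.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Remark~\ref{rem:negative} rules out the full order \eqref{eq:order} on level sets of $\sum_ip_i^s$ with $s<0$. For which negative $s$ does one heavy coupon still minimize the variance?
\item Total variation distance does not come from an admissible function. Which vectors minimize the variance at a given total variation distance from $u$?
\item Does the likelihood-ratio order of Theorem~\ref{thm:lr} hold between any two points of a ray from $u$?
\end{enumerate}

\end{document}
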